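\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Specification and free intervals]
{Specification and free intervals:\\ a dichotomy and converses of Blokh's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirb\'ak, Snoha and \v Spitalsk\'y asked whether Blokh's dichotomy for transitive graph maps, which involves the specification property, holds on every compact metrizable space with a free interval. We show that it does not. In fact, it characterizes graphs among Peano continua and among compactifications of connected locally finite graphs; in particular, it fails on the Warsaw circle. We also strengthen the dichotomy of these authors by a form of specification that does hold on all spaces with a free interval, and we determine the dendrites on which every exact map has the specification property.
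\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

By a theorem of Blokh \cite{Bl}, a transitive graph map either has the relative specification property, or permutes finitely many circles and returns to each of them as an irrational rotation. In particular, every mixing map of a connected graph has the specification property; for other proofs see \cite{Bu} (the interval) and \cite{HKO}.

Dirb\'ak, Snoha and \v Spitalsk\'y \cite{DSS} found that much of this survives on any compact metrizable space with a \emph{free interval}, that is, an open subset homeomorphic to $(0,1)$. They obtained the same dichotomy with relative mixing, positive entropy and dense periodic points in place of relative specification, and asked whether Blokh's dichotomy itself holds on all such spaces. Kwietniak and Wierzbowski \cite[Problem~2]{KW}, who gave a shorter proof of that theorem, recently repeated the question and noted that it is open even for the Warsaw circle. They also asked on which continua every mixing map has the specification property.

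The following earlier results are closest to these questions.
\begin{itemize}
\item Blokh's dichotomy fails on some dendrites without a free interval \cite{Sp15}. The Sierpi\'nski curve has a mixing homeomorphism with dense periodic points and without specification \cite{BO}. According to \cite{KW}, Mouron has an unpublished example of a mixing dendrite map without specification.
\item There is a mixing map of the (noncompact) real line without specification \cite{KU}.
\item Every nondegenerate Peano continuum admits an exact map \cite{KV}, and also a mixing map that is not exact \cite{KKO}. The latter result does not decide specification, as graphs show.
\end{itemize}

We answer the question of \cite{DSS} in the negative, and we answer the general question of \cite{KW} for two large classes of continua. We begin, however, with what is true on all spaces with a free interval. All maps are continuous, and standard terms are recalled in Section~\ref{S:prelim}.

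\begin{definition}\label{D:spec}
Let $(X,d)$ be a compact metric space and $K\subseteq X$. A map $f:X\to X$ has the \emph{specification property along $K$} if for every $\eps>0$ there is $N$ such that the following holds. For all $x_1,\dots,x_s\in X$ and all integers $0\le a_1\le b_1<\dots<a_s\le b_s$ and $p$ with $a_{i+1}-b_i\ge N$ and $p\ge b_s-a_1+N$, there is $y\in X$ such that $f^p(y)=y$ and
$$
d(f^t(y),f^t(x_i))\le\eps\qquad\text{whenever } a_i\le t\le b_i \text{ and } f^t(x_i)\in K.
$$
For $K=X$ this is the usual \emph{specification property}.
\end{definition}

\begin{definition}\label{D:reg}
A point of $X$ is \emph{regular} for $f$ if it has a closed neighborhood $V$ such that
\begin{enumerate}
\item[(R1)] for every nonempty open set $U$ we have $V\subseteq f^n(U)$ for all large $n$;
\item[(R2)] for every nondegenerate continuum $C\subseteq V$, some $f^n(C)$, $n\ge0$, contains a free interval.
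\end{enumerate}
The open set of regular points is denoted by $\Reg(f)$.
\end{definition}

\begin{main}[\textbf{Dichotomy with specification}]\label{T:A}
Let $X$ be a compact metrizable space with a free interval and let $f:X\to X$ be transitive. Then exactly one of the following statements holds.
\begin{enumerate}
\item[(1)] There is a regular periodic decomposition $(D_0,\dots,D_{m-1})$ such that all the maps $g_i=f^m|_{D_i}$ are mixing. At least one $D_i$ has a free interval. For every such $i$, the map $g_i$ has the specification property along each compact subset of $\Reg(g_i)$, and each free interval of $D_i$ has at most one point outside $\Reg(g_i)$.
\item[(2)] $X$ is a disjoint union of $n\ge1$ circles, which $f$ permutes cyclically, and $f^n$ is conjugate to an irrational rotation on each of them.
\end{enumerate}
\end{main}

The decomposition comes from \cite{DSS}; the assertions about specification and regular points are new. They imply, for instance, that for a mixing map every nonatomic ergodic measure giving positive mass to a free interval is a limit of periodic measures (Corollary~\ref{C:measures}). The exceptional point cannot be avoided (Example~\ref{E:earring}).

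The next two theorems show that full specification cannot be asserted in Theorem~\ref{T:A}. The first needs no free interval.

\begin{main}[\textbf{Peano continua}]\label{T:B}
For a nondegenerate Peano continuum $X$ the following are equivalent.
\begin{enumerate}
\item[(1)] $X$ is a graph.
\item[(2)] Every mixing map on $X$ has the specification property.
\item[(3)] For every mixing map on $X$ with dense periodic points, the ergodic measures are dense among the invariant measures.
\end{enumerate}
\end{main}

Because of (3), on a Peano continuum other than a graph mixing does not even imply the approximate product property of \cite{PS}, a very weak form of specification.

\begin{main}[\textbf{Compactifications of graphs}]\label{T:C}
Let $X$ be a continuum with a dense open subset homeomorphic to a connected locally finite graph. Then every mixing map on $X$ has the specification property if and only if $X$ is a graph.
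\end{main}

Theorem~\ref{T:C} applies to the Warsaw circle, to the topologist's sine curve and to every metrizable compactification of a ray. A mixing map has only the trivial regular periodic decomposition, so for such a map relative specification is the same as specification. Hence Blokh's dichotomy fails on every continuum in Theorems~\ref{T:B} and~\ref{T:C} that is not a graph.

For exact maps the dividing line is different. A continuum is \emph{completely regular} if each of its nondegenerate subcontinua has nonempty interior.

\begin{main}[\textbf{Exact maps}]\label{T:D}
Every exact map on a completely regular continuum has the specification property. Conversely, every dendrite that is not completely regular admits an exact map without the specification property.
\end{main}

Some dendrites that are not completely regular have free intervals, so the question of \cite{DSS} has a negative answer even for exact maps.

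We do not obtain a classification of all continua. In particular, we leave open whether \emph{every} continuum that has a free interval, admits a mixing map and is not a graph also admits a mixing map without specification.

Section~\ref{S:prelim} collects definitions and known results. Theorem~\ref{T:A} is proved in Section~\ref{S:along}. Section~\ref{S:tools} contains two tools for constructing mixing maps, which are used in Sections~\ref{S:peano}, \ref{S:graphs} and~\ref{S:exact} to prove Theorems~\ref{T:B}, \ref{T:C} and~\ref{T:D}. None of our counterexamples depends on the requirement that $y$ be periodic in Definition~\ref{D:spec}.

\section{Preliminaries}\label{S:prelim}

A \emph{continuum} is a compact connected metrizable space. A \emph{Peano continuum} is a locally connected one, and a \emph{dendrite} is a Peano continuum containing no circle. From now on a \emph{graph} is a continuum that is a union of finitely many arcs, any two of which meet only in end points. A \emph{locally finite graph} is a possibly infinite, locally finite, one-dimensional simplicial complex. Arcs are nondegenerate. An arc is \emph{free} if removing its end points leaves an open set. A path is \emph{nowhere constant} if it is constant on no nondegenerate interval. A countable family of sets is \emph{null} if for each $\eps>0$ only finitely many members have diameter larger than $\eps$. We write $B(x,r)$ for open balls.

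We use standard facts on Peano continua and dendrites from \cite[Chapters~VIII--X]{Na}. In particular, a Peano continuum is a continuous image of $[0,1]$, and its connected open sets are arcwise connected. By \cite{Bi} it has a \emph{convex metric}: any two points are joined by a \emph{geodesic}, an isometric copy of a real interval.

A map $f:X\to X$ is \emph{transitive} (\emph{mixing}) if for all nonempty open $U,V$ the set $f^n(U)$ meets $V$ for some $n\ge1$ (for all large $n$). It is \emph{exact} if every nonempty open set has an iterate equal to $X$. A \emph{regular periodic decomposition} is a cover $(D_0,\dots,D_{m-1})$ of $X$ by closures of nonempty open sets, with nowhere dense pairwise intersections, such that $f(D_i)\subseteq D_{i+1\bmod m}$. \emph{Relative specification} means that, for some such decomposition, each $f^m|_{D_i}$ has the specification property. Measures are Borel probability measures, with the weak$^*$ topology. A \emph{periodic measure} is an invariant measure carried by one periodic orbit.

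Mixing, exactness, density of periodic points and specification pass to factors. Given maps $\pi:X\to S$ and $\gamma:S\to X$, the map $\gamma\circ\pi$ is a factor of $\pi\circ\gamma$ if $\gamma$ is onto, and $\pi\circ\gamma$ is a factor of $\gamma\circ\pi$ if $\pi$ is onto.

\begin{lemma}[\cite{DSS}, Theorem~C]\label{L:DSS}
A transitive map $f$ on a compact metrizable space with a free interval satisfies exactly one of the following: statement \emph{(2)} of Theorem~\ref{T:A} holds; or $f$ is non-invertible, has positive entropy and dense periodic points, and has a regular periodic decomposition $(D_0,\dots,D_{m-1})$ with all $f^m|_{D_i}$ mixing.
\end{lemma}

\begin{lemma}[\cite{Bl}, see also \cite{HKO}]\label{L:Blokh}
Every mixing graph map has the specification property.
\end{lemma}

\begin{lemma}[\cite{Si}, \cite{PS}]\label{L:Sigmund}
If a map on a compact metrizable space has the specification property, or merely the approximate product property, then its ergodic measures are dense among its invariant measures.
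\end{lemma}

\section{Specification along compact sets (proof of Theorem~A)}\label{S:along}

In this section, except in the proof of Theorem~\ref{T:A}, $f$ is a mixing map on a compact metric space $X$ with a free interval. We adapt the universal arcs of \cite{HKO} and the tracing argument of \cite{Bu}.

An arc is \emph{inner} if it lies in a free interval. For inner arcs $A,B$ and a map $g:X\to X$, we say that $A$ \emph{$g$-covers} $B$ if $g$ maps some subarc of $A$ onto $B$. As on the interval, $A$ then $g$-covers every subarc of $B$, coverings can be composed, and a closed chain of coverings is followed by a periodic point. We also need the following observation.
\begin{enumerate}
\item[($*$)] Let $B,B'$ be disjoint arcs in a free interval, let $G$ be the open interval between them, and put $H=B\cup G\cup B'$. If $g(A)$ meets both $G$ and $X\setminus H$, then $A$ $g$-covers $B$ or $B'$.
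\end{enumerate}
Indeed, follow the path $g|_A$ from $G$ until it first reaches an end point of $H$.

Call an inner arc \emph{universal} if every inner arc $f^n$-covers it for all large $n$.

\begin{lemma}\label{L:universal}
Of any two disjoint arcs in a free interval, at least one is universal. Every free interval has at most one point outside $\Reg(f)$.
\end{lemma}

\begin{proof}
Take disjoint arcs $B_1,B_2,B_3$ in a free interval. By mixing and ($*$), each inner arc $f^n$-covers at least two of them when $n$ is large. So for some $k$ the arcs $B_1$ and $B_2$ both $f^k$-cover the same $B_i$. Every inner arc $f^n$-covers $B_1$ or $B_2$ for large $n$, hence $B_i$ is universal. If $B,B'$ are disjoint arcs in any free interval, then $B_i$ covers one of them under some iterate, and that one is universal.

A universal arc $V$ clearly satisfies (R2). It also satisfies (R1), since by mixing every nonempty open set contains an iterate of some inner arc. Two distinct points of a free interval have disjoint arcs as neighborhoods, so one of the two points is regular.
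\end{proof}

\begin{proposition}\label{P:along}
The map $f$ has the specification property along every compact set $K\subseteq\Reg(f)$.
\end{proposition}

\begin{proof}
Fix a universal arc $A$. Cover $K$ by the interiors of closed sets $V_1,\dots,V_l$ satisfying (R1) and (R2). We may assume that $\eps$ is so small that every closed $\eps$-ball centered in $K$ lies in some $V_j$. By (R1) there is $N_1$ such that $K\subseteq f^n(A)$ for all $n\ge N_1$.

Let $\mathcal C$ be the family of continua of diameter at least $\eps$ that lie in some $V_j$. It is compact in the Hausdorff metric. We claim that there is $N_2$ such that, for every inner arc $A'$ and every $m\ge0$,
\begin{equation}\label{E:growth}
f^m(A')\in\mathcal C\quad\Longrightarrow\quad A' \text{ $f^{m+n}$-covers $A$ for all } n\ge N_2 .
\end{equation}
Let $C\in\mathcal C$. By (R2), some $f^k(C)$ contains a free interval. Choose disjoint arcs $B,B'$ in this interval. In the notation of ($*$), the set $f^k(C)$ meets the open sets $G$ and $X\setminus H$, and so does $f^k(C')$ for every $C'$ close to $C$. If $f^m(A')$ is such a $C'$, then $A'$ $f^{m+k}$-covers $B$ or $B'$. Both of these arcs $f^n$-cover $A$ for all large $n$, so the claim follows by compactness of $\mathcal C$. Enlarge $N_2$ so that $A$ $f^n$-covers itself for all $n\ge N_2$, and put $N=N_1+N_2$.

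Let $x_i,a_i,b_i,p$ be as in Definition~\ref{D:spec}, and let $T_i$ be the set of $t\in[a_i,b_i]$ with $f^t(x_i)\in K$. We look for an arc $A_i\subseteq A$ that $f^n$-covers $A$ for all $n\ge b_i-a_i+N$ and whose points $u$ satisfy
\begin{equation}\label{E:trace}
d\bigl(f^{N_1+t-a_i}(u),f^t(x_i)\bigr)\le\eps\qquad\text{for all } t\in T_i .
\end{equation}
If all points of $A$ satisfy \eqref{E:trace}, take $A_i=A$. Otherwise let $t_0=\min T_i$ and choose $u_0\in A$ with $f^{N_1+t_0-a_i}(u_0)=f^{t_0}(x_i)$. All the distances in \eqref{E:trace} vanish at $u_0$. Let $A_i$ be the component containing $u_0$ of the closed subset of $A$ defined by \eqref{E:trace}. It is a proper subarc of $A$, so at one of its end points equality holds in \eqref{E:trace} for some $t\in T_i$. Then $f^{N_1+t-a_i}(A_i)\in\mathcal C$, and \eqref{E:growth} gives the required coverings.

Thus $A_i$ $f^{a_{i+1}-a_i}$-covers $A_{i+1}$ for $i<s$, and $A_s$ $f^{p+a_1-a_s}$-covers $A_1$. Hence there is $u$ with $f^p(u)=u$ and $f^{a_i-a_1}(u)\in A_i$ for all $i$. Take $y=f^j(u)$, where $j\ge0$ and $j\equiv N_1-a_1\pmod p$.
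\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Apply Lemma~\ref{L:DSS}. If (2) fails, then one of the finitely many closed sets $D_i$ contains an open subinterval of a given free interval. For every $D_i$ with a free interval, apply Lemma~\ref{L:universal} and Proposition~\ref{P:along} to $g_i$.
\end{proof}

\begin{corollary}\label{C:measures}
Let $\mu_1,\dots,\mu_s$ be ergodic measures with $\mu_i(\Reg(f))>0$. Then every convex combination $\sum\lambda_i\mu_i$ is a limit of periodic measures.
\end{corollary}

\begin{proof}
Choose a compact set $K\subseteq\Reg(f)$ with all $\mu_i(K)>0$, and fix $\eta>0$. By ergodicity there is $L$ such that $\bigcup_{l=0}^Lf^{-l}(K)$ has $\mu_i$-measure greater than $1-\eta$ for each $i$. By the ergodic theorem there is a $\mu_i$-generic point $x_i$ for which the times at most $L$ steps after a visit to $K$ have density greater than $1-\eta$. Choose $\eps$ so that $\eps$-close points stay $\eta$-close for $L$ steps. Since $f$ is onto, Proposition~\ref{P:along} can be applied to the initial segments of the orbits of the $x_i$, of lengths $\lfloor\lambda_in\rfloor$, with gaps $N$. For large $n$ we get a periodic orbit that follows these segments within $\eta$, except for a proportion of its period smaller than $2\eta$. Let $n\to\infty$ and then $\eta\to0$.
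\end{proof}

\section{Two tools for constructing mixing maps}\label{S:tools}

The first lemma lets us prescribe the images of arcs and obtain expansion afterwards.

\begin{lemma}\label{L:stretch}
Let $\mathcal A$ be a null family of free arcs in a compact metric space $S$, any two of which meet at most in end points. Let $g_0:S\to S$ be a map such that the image of every subarc of a member of $\mathcal A$ contains a subarc of a member of $\mathcal A$. Then there is a map $z:S\to S$ with the following properties.
\begin{enumerate}
\item[(a)] $z$ maps each $A\in\mathcal A$ onto itself, fixes its end points, and is the identity outside $\bigcup\mathcal A$.
\item[(b)] Put $g=g_0\circ z$. For every subarc $K$ of a member of $\mathcal A$ there are $n\ge1$ and $A\in\mathcal A$ with $g^n(K)\supseteq g(A)=g_0(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify each member of $\mathcal A$ with $[0,1]$, and write $|K|$ for the length of a subarc $K$. Fix $A\in\mathcal A$. Choose $\ell_n\in(0,2^{-n}]$ so that the $g_0$-image of each dyadic subinterval of $A$ of length $2^{-n}$ contains a subarc of length $\ell_n$ of some member of $\mathcal A$.

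We construct successively finer partitions $\mathcal P_n$ of $A$ into intervals of length at most $\ell_{n+1}/4$, and maps $z_n:A\to A$ sending each $P\in\mathcal P_n$ affinely onto a dyadic interval of length $2^{-n}$. Let $z_0$ fix the end points and run back and forth over $A$ a large odd number of times. On each $P\in\mathcal P_n$, let $z_{n+1}$ agree with $z_n$ at the end points and run back and forth over $z_n(P)$ a large odd number of times. Halving the laps gives $\mathcal P_{n+1}$. The $z_n$ converge uniformly to a map $z$ with $z(P)=z_n(P)$ for $P\in\mathcal P_n$. Do this for each $A$ and extend $z$ by the identity. The result is continuous because $\mathcal A$ is null.

Let $K\subseteq A$ be an arc. If $K$ contains an element of $\mathcal P_0$, then $g(K)=g_0(A)$. Otherwise, for some $n$, it contains an element of $\mathcal P_{n+1}$ but none of $\mathcal P_n$. Then $|K|\le\ell_{n+1}/2$, and $z(K)$ contains a dyadic interval of length $2^{-n-1}$. So $g(K)$ contains a subarc of length at least $2|K|$ of a member of $\mathcal A$. Lengths cannot double forever, which proves (b).
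\end{proof}

\begin{lemma}\label{L:paths}
Let $\varphi$ be a map from a Peano continuum $P$ to a metric space that is constant on no nonempty open set. Let $V\subseteq P$ be open and connected, $K\subseteq V$ compact, and $a,b\in V$. Then there is a path $\beta$ in $V$ from $a$ to $b$ such that its image contains $K$ and $\varphi\circ\beta$ is nowhere constant.
\end{lemma}

\begin{proof}
The surjections $\sigma:[0,1]\to P$ form a nonempty complete space in the uniform metric. For an interval $D$ with rational end points, those $\sigma$ for which $\varphi\circ\sigma$ is not constant on $D$ form an open set. This set is dense, since we can insert, at a time in $D$, a small loop on which $\varphi$ is not constant. By Baire's theorem there is a surjection $\sigma$ with $\varphi\circ\sigma$ nowhere constant.

Call $\sigma(D)$ a piece if $D$ is a nondegenerate closed interval and $\sigma(D)\subseteq V$. Using a fine partition of $[0,1]$, we see that each $x\in V$ has a neighborhood that is a finite union of pieces containing $x$. Since $V$ is connected, $K\cup\{a,b\}$ lies in a connected finite union of pieces. Running back and forth along these pieces gives $\beta$.
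\end{proof}

\section{Peano continua (proof of Theorem~B)}\label{S:peano}

Throughout this section $X$ is a nondegenerate Peano continuum that is not a graph, with a convex metric such that $\diam X\le1$. We shall prove the following.

\begin{proposition}\label{P:peano}
There are a mixing map $f:X\to X$ with dense periodic points, fixed points $p_0\ne q$ and an open neighborhood $O$ of $p_0$ such that every orbit either lands on $p_0$ or visits $O$ with upper frequency at most $1/2$.
\end{proposition}

As in \cite{Sp14} and \cite{KKO}, our map factors through a one-dimensional model. The idea of making a point with at most two sides unreachable is taken from \cite{KKO}. Here the model is a star with infinitely many arms, and the unreachable points form an infinite backward orbit of a repelling fixed point. This is what a graph has no room for.

For $p\in X$, every component of $B(p,r)\setminus\{p\}$ has $p$ in its closure, as geodesics to $p$ show. So the number of these components can only increase as $r$ decreases. Let $s(p)$ be its supremum, the number of \emph{sides} of $p$.

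\begin{lemma}\label{L:points}
There are distinct points $p_0,p_1,\dots$ converging to a point $q$ different from all of them, and connected open sets $U_k\ni p_k$ with $\diam U_k\to0$, such that $s(p_k)\le2$ and $U_k\setminus\{p_k\}$ is connected.
\end{lemma}

\begin{proof}
We first recall why $s(p)\ge3$ holds for only countably many $p$ (cf.~\cite{Wh}). Fix a countable base of connected open sets and a countable dense set. If $s(p)\ge3$, there are a basic set $U\ni p$ and points $a,b,c$ of the dense set in three different components of $U\setminus\{p\}$. Join $a$ to $b$ by an arc in $U$, and follow an arc in $U$ from $c$ until it first meets the former arc. The meeting point must be $p$. Hence $(U,a,b,c)$ determines $p$.

By compactness, it is enough to find for every $\eps>0$ infinitely many points $p$ with $s(p)\le2$ that have a connected open neighborhood $U$ with $\diam U<\eps$ and $U\setminus\{p\}$ connected.

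Suppose first that $X$ contains arbitrarily small circles. Take a circle $C$ and a connected open set $U\supseteq C$ with $\diam U<\eps$. If $p\in C$ and $U\setminus\{p\}$ is disconnected, then some component of $U\setminus C$ has boundary $\{p\}$ in $U$. There are only countably many such components, so all but countably many $p\in C$ are suitable.

Now suppose that all circles in $X$ have diameter greater than some $\delta>0$. Points with $s(p)=1$ are suitable, so assume that there are only finitely many of them. Fix $v\in X$ and take $r<\delta/6$ such that $s(x)\ge2$ whenever $0<d(x,v)<r$. The ball $B(v,3r)$ contains no circle. Hence every arc in it with end points within distance $r$ of $v$ is the unique geodesic between them. If $0<d(x,v)<r$, the geodesic from $v$ to $x$ can therefore be prolonged into another side of $x$. By compactness it extends to a geodesic of length $r$. Two distinct points at distance $r/2$ from $v$ lead in this way to end points at distance at least $r$ from each other. So there are only finitely many points at distance $r/2$ from $v$, and the closed ball of radius $r/2$ about $v$ is a finite tree. As $v$ was arbitrary, $X$ is a graph \cite[Theorem~9.10]{Na}, a contradiction.
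\end{proof}

Passing to a subsequence, we may assume that $\sum\diam U_k<\infty$ and that $U_k$ contains none of $p_0,\dots,p_{k-1}$. Put $Z=\{p_0,p_1,\dots\}$. Choose balls $B_k=B(p_k,r_k)\subseteq U_k$ whose closures are pairwise disjoint and miss $q$, and such that $B_k\setminus\{p_k\}$ has exactly $s(p_k)$ components. The \emph{height} of $x\in B_k$ is
$$
\hgt(x)=\log_2\bigl(r_k/d(x,p_k)\bigr)\in(0,\infty].
$$

Let $S$ be the dendrite obtained from a null family of \emph{arms} $L_j=\{j\}\times[0,\infty]$, $j\ge0$, by identifying all points $(j,0)$ to one point $o$. The second coordinate is again called height. The points $(j,\infty)$ are the \emph{tips}, and the free arcs $E_{j,m}=\{j\}\times[m,m+1]$, $m\ge0$, are the \emph{cells}. Define $\pi:X\to S$ by
$$
\pi(x)=\begin{cases}
(k,\hgt(x)) & \text{if } x\in B_k,\\
\bigl(0,\dist(x,\bigcup_kB_k)\bigr) & \text{if } x\notin\bigcup_kB_k.
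\end{cases}
$$
This map is continuous, $\pi(q)=o$, and the preimage of the set of tips is $Z$. Since the metric is convex, $\pi$ is constant on no nonempty open set. Call a path $\beta$ in $X$ \emph{good} if $\pi\circ\beta$ is nowhere constant. Lemma~\ref{L:paths} supplies good paths.

\begin{lemma}\label{L:detour}
For any radii $0<r_k'<r_k$ there is a good path in $X\setminus Z$ whose image contains $X\setminus\bigcup_kB(p_k,r_k')$.
\end{lemma}

\begin{proof}
Let $\beta_{-1}$ be a good path onto $X$ that begins and ends at $q$. Suppose that $\beta_{k-1}$ is a good path with the same end points that misses $p_0,\dots,p_{k-1}$. Cover $\beta_{k-1}^{-1}(p_k)$ by the interiors of finitely many disjoint closed intervals that are mapped into $B(p_k,r_k')$. On each of them replace $\beta_{k-1}$ by a good path in $U_k\setminus\{p_k\}$ with the same end points. The new path $\beta_k$ is good, misses $p_0,\dots,p_k$, and differs from $\beta_{k-1}$ by at most $\diam U_k$. So the $\beta_k$ converge uniformly to a path $\beta$.

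A time at which $\beta_{-1}$ lies outside all the balls $B(p_k,r_k')$ is never affected by the modifications. Hence the image of $\beta$ contains the required set. The sets $U_k$ converge to $q$, so near any $t$ with $\beta(t)\ne q$ we have $\beta=\beta_k$ for all large $k$. Consequently $\beta$ misses $Z$, and $\pi\circ\beta$ can be constant only on intervals on which $\beta\equiv q$. Collapsing the maximal such intervals to points gives a good path.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:peano}]
We define a map $\gamma_0:S\to X$ with $\gamma_0(o)=q$, which is a good path on each cell.

\smallskip
\emph{Step 1: the arms $L_j$, $j\ge1$.}
For $j\in\{2k+1,2k+2\}$ put $\kappa(j)=k$, so that $\kappa(j)<j$. Write $B_k\setminus\{p_k\}=H_{2k+1}\cup H_{2k+2}$, where the two sets are components and may coincide. For every $m\ge0$ the open set $H_j\cap\{\hgt>m\}$ is connected, because no punctured ball about $p_k$ has more than $s(p_k)$ components. Choose points $a_{j,m}\in H_j$, $m\ge1$, with
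$$
\hgt(a_{j,1})\ge2,\qquad \hgt(a_{j,m+1})\ge\hgt(a_{j,m})+2 .
$$
Apply Lemma~\ref{L:detour} with $r_k'\le r_k/2$ so small that the image $P$ of the resulting path $\beta$ contains all the points $a_{j,1}$. It contains $q$ as well.

Choose $t_j$ with $\beta(t_j)=a_{j,1}$. On $E_{j,0}$, let $\gamma_0$ run along $\beta$ from the point of $\beta^{-1}(q)$ nearest to $t_j$ to $t_j$. Since $a_{j,1}\to q$, we have $\dist(t_j,\beta^{-1}(q))\to0$, and so $\diam\gamma_0(E_{j,0})\to0$. On $E_{j,m}$, $m\ge1$, let $\gamma_0$ be a good path in $H_j\cap\{\hgt>m-1\}$ from $a_{j,m}$ to $a_{j,m+1}$ whose image contains the compact set $H_j\cap\{m\le\hgt\le m+1\}$. Finally, put $\gamma_0(j,\infty)=p_{\kappa(j)}$.

\smallskip
\emph{Step 2: the arm $L_0$.}
Fix a geodesic from $q$ to $p_0$, and let $b_t$ be its point at distance $2^{-t}r_0$ from $p_0$, for $0\le t\le\infty$. Then $\pi(b_t)=(0,t)$ and $b_0\in P$. On $E_{0,0}$, let $\gamma_0$ be a good path onto $P$ from $q$ to $b_0$, made of pieces of $\beta$.

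Put $M=\{0\}\times(1,\infty]$. So far $\gamma_0$ and $g_0=\pi\circ\gamma_0$ are defined and continuous on $S\setminus M$, and $g_0$ sends only tips to tips. Let $R_0=E_{0,0}$, and let $R_{n+1}$ be the union of all cells meeting $R_n\cup g_0(R_n\setminus M)$. By induction, each $R_n$ is compact and contains no tip. So we can choose integers $1=h_0<h_1<\cdots$, with odd consecutive differences, such that
\begin{equation}\label{E:Rn}
R_n\cap L_0\subseteq\{0\}\times[0,h_n]\qquad\text{for all } n\ge0 .
\end{equation}
For $n\ge1$, let $\gamma_0$ map the cells $E_{0,m}$, $h_{n-1}\le m<h_n$, homeomorphically onto the arc $\{b_t:n-1\le t\le n\}$, alternately forwards and backwards. Put $\gamma_0(0,\infty)=p_0$.

The map $\gamma_0:S\to X$ is continuous. It is onto, since its image contains $P$ and all points of height at least $1$. The map $g_0=\pi\circ\gamma_0$ is nowhere constant on cells, so Lemma~\ref{L:stretch} applies to the family of all cells. With the resulting map $z$, put
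$$
\gamma=\gamma_0\circ z,\qquad g=\pi\circ\gamma,\qquad f=\gamma\circ\pi .
$$
Every cell has the same image under $g$ as under $g_0$. The points $q$ and $p_0$ are fixed by $f$, and $f(p_j)=p_{\kappa(j)}$ for $j\ge1$.

\smallskip
\emph{Step 3: mixing.}
For $j\ge1$, the set $g(E_{j,m})$ contains an arc of $L_{\kappa(j)}$ along which the height changes by at least $2$, and so it contains a cell of $L_{\kappa(j)}$. For $h_{n-1}\le m<h_n$ we have $g(E_{0,m})=E_{0,n-1}$, and $n-1<m$. Hence every cell has an iterate containing $E_{0,0}$.

Next, $g(E_{0,0})=\pi(P)$ is connected and contains $o$ and all $\pi(a_{j,1})$. So it contains $\{k\}\times[0,2]$ for every $k$. Similarly, the image of $\{2k+1\}\times[0,m]$ contains $\{k\}\times[0,2m]$ for $m\ge1$. By induction,
$$
g^n(E_{0,0})\supseteq\{k\}\times[0,2^n]\qquad\text{for all } k\ge0,\ n\ge1 .
$$
By Lemma~\ref{L:stretch}(b), every nonempty open subset of $S$ has an iterate containing a cell. Its iterates therefore contain any given cell from some time on. So $g$ is mixing, and by Lemma~\ref{L:DSS} it has dense periodic points. The factor $f$ inherits both properties.

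\smallskip
\emph{Step 4: visits to $O$.}
Put $O=\pi^{-1}(M)=B(p_0,r_0/2)$. The points of $Z$ land on $p_0$. Let $x\notin Z$. Then the $g$-orbit of $\pi(x)$ contains no tip, and it visits $M$ exactly when the $f$-orbit of $x$ visits $O$.

The map $g$ sends $\{0\}\times[1,h_n]$ into $\{0\}\times[0,n]$, and $n\le h_{n-1}$. So a stay in $M$ that begins at height at most $h_n$ lasts at most $n$ steps, and the first point after it lies in $E_{0,0}=R_0$. Suppose that after such a stay the orbit spends exactly $n$ steps outside $M$ and then returns. Since $g(R_i\setminus M)\subseteq R_{i+1}$, it returns at a point of $R_n$. By \eqref{E:Rn}, the new stay lasts at most $n$ steps.

Thus every stay in $M$ is finite, and each one but the first is immediately preceded by a stay outside $M$ that is at least as long. The upper frequency of visits is therefore at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
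Lemmas~\ref{L:Blokh} and~\ref{L:Sigmund} give (1)$\Rightarrow$(2)$\Rightarrow$(3). If $X$ is not a graph, take $f$ from Proposition~\ref{P:peano}. By the ergodic theorem, every ergodic measure $\mu\ne\delta_{p_0}$ satisfies $\mu(O)\le1/2$. As $O$ is open, this inequality passes to limits. Hence the invariant measure $\frac34\delta_{p_0}+\frac14\delta_q$ is not a limit of ergodic measures, and (3) fails.
\end{proof}

\begin{example}\label{E:earring}
Let $X$ be the Hawaiian earring. We may take $p_0$ different from the common point of the circles, so that it lies in a free interval. The map $f$ does not have the specification property along $\{p_0,w\}$ for any $w\ne p_0$. Otherwise some periodic orbit other than $\{p_0\}$ would spend more than half of its period in $O$. So the exceptional point in Theorem~\ref{T:A} is needed.
\end{example}

\section{Compactifications of graphs (proof of Theorem~C)}\label{S:graphs}

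Let $\Gamma$ be a connected locally finite graph that is open and dense in the continuum $X$. In view of Theorem~\ref{T:B}, we may assume that $X$ is not locally connected, and we have to construct a mixing map without specification.

Our map will be the identity on $X\setminus\Gamma$. Near this set it moves points very slowly, except along a sequence of arcs lying alternately in two distant parts of $X$. An orbit that keeps pace with a prescribed one will be forced ever further out in $\Gamma$.

\begin{lemma}\label{L:lanes}
After rescaling the metric, there are a $1$-Lipschitz function $\rho:X\to\mathbb R$, a continuous function $\psi:\Gamma\to[0,\infty)$ and oriented arcs $e_1,c_1,e_2,c_2,\dots$ in $\Gamma$, each beginning where the preceding one ends, such that:
\begin{enumerate}
\item[(a)] each compact subset of $\Gamma$ meets only finitely many of these arcs;
\item[(b)] $\rho(e_k)=[1,4]$ for odd $k$ and $\rho(e_k)=[7,10]$ for even $k$, and the extreme values are taken at the end points of $e_k$;
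\item[(c)] $\psi=k$ on $e_k$, and $\psi$ is nondecreasing along $c_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma^n$ be the subgraph spanned by the vertices at combinatorial distance at least $n$ from a fixed vertex. It has finitely many components, and only finitely many edges lie outside it. If the largest diameter of a component of $\Gamma^n$ tended to $0$, then $X$ would be a finite union of arbitrarily small continua. It would thus be locally connected \cite[Theorem~8.4]{Na}. So, after rescaling, every $\Gamma^n$ has a component of diameter greater than $12$. By K\"onig's lemma there is a decreasing sequence of such components $W_n$.

Take $u_n,v_n\in W_n$ with $d(u_n,v_n)>12$, let $a$ be an accumulation point of $(u_n)$, and put $\rho=d(\cdot,a)$. On every $W_n$ the function $\rho$ takes values below $1$ and above $10$. Hence $W_n$ contains arcs of both kinds described in (b).

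We choose inductively a subsequence $(G_k)$ of $(W_n)$ and the arcs. Start with any $G_1$ and an arc $e_1\subseteq G_1$ as in (b). Given $G_k$ and $e_k$, take $G_{k+1}$ so far out that all edges meeting it lie in $G_k$ and miss the arcs chosen so far. Take $e_{k+1}\subseteq G_{k+1}$ as in (b). Let $c_k$ run in $G_k$ from the end of $e_k$ until it first meets $G_{k+1}$, and then in $G_{k+1}$ to the beginning of $e_{k+1}$. For a vertex $v$ let $\psi(v)$ be the number of indices $k$ with $v\in G_k$, and extend $\psi$ linearly to the edges. Then (a)--(c) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
\emph{Step 1: the prescribed orbit.}
Divide each $e_k$ into arcs of diameter less than $1/k$, and let $\tau_k$ be their number. Then divide each $c_j$ into arcs of diameter less than
\begin{equation}\label{E:slow}
\min\{1/j,\,1/\tau_1,\dots,1/\tau_{j+2}\}.
\end{equation}
List all these small arcs in their natural order as $\sigma_0,\sigma_1,\dots$, where $\sigma_n$ goes from $x_n$ to $x_{n+1}$. We can choose the division points so that the $x_n$ are distinct. Let $T_k$ be the index for which $e_k$ ends at $x_{T_k}$. Thus $x_n$ runs through $e_k$ for $T_k-\tau_k\le n\le T_k$.

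\smallskip
\emph{Step 2: the map.}
For an edge $E$, let $\St(E)$ be the union of all edges meeting $E$. Subdivide $\Gamma$ so that all $x_n$ are vertices, no two of them are adjacent, and every edge $E$ satisfies:
\begin{enumerate}
\item[(i)] $\diam\St(E)\le\dist(E,X\setminus\Gamma)$;
\item[(ii)] for each $k\ge1$, if $\psi\ge k-3$ at some point of $E$, then both $\St(E)$ and $\psi(\St(E))$ have diameter at most $1/(8T_k)$.
\end{enumerate}
This is possible because each compact part of $\Gamma$ is subject to only finitely many conditions. By (i) the edges form a null family.

Let $g_0(x_n)=x_{n+1}$, and let $g_0$ fix all other vertices and all points of $X\setminus\Gamma$. On an edge $E$, let $g_0$ be a nowhere constant path onto $\St(E)\cup\sigma_n$ if $x_n\in E$ for some $n$, and onto $\St(E)$ otherwise. By (i), and since $\diam\sigma_n\to0$, we have $d(g_0(x),x)\to0$ as $x$ approaches $X\setminus\Gamma$. So $g_0$ is continuous. Apply Lemma~\ref{L:stretch} to the family of edges and put $f=g_0\circ z$.

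Every nonempty open set has an $f$-iterate containing an edge, and $f(E)\supseteq\St(E)$ for each edge $E$. Hence the iterates of the open set contain any given edge from some time on, and $f$ is mixing. Also, $f(\Gamma)\subseteq\Gamma$ and $f(x_n)=x_{n+1}$. On $\sigma_n$ we have $\psi\ge\psi(x_n)$, so (ii) gives
\begin{equation}\label{E:psi}
\psi(f(x))\ge\psi(x)-\frac1{8T_k}\qquad\text{whenever } x\in\Gamma,\ \psi(x)\ge k-3 .
\end{equation}
In particular, $\psi$ never drops by more than $1/8$ in one step.

\smallskip
\emph{Step 3: tracing orbits escape.}
Let $y\in\Gamma$, put $y_n=f^n(y)$, and assume that $d(y_n,x_n)\le1/2$ for all $n\le T_m$. We claim that for every $k\le m$ there is $n_k\le T_k$ with $\psi(y_{n_k})\ge k$. For $k=0$ take $n_0=T_0=0$.

Suppose that $n_{k-1}$ has been found. Then $n_{k-1}\le T_k-\tau_k$, and by \eqref{E:psi}
$$
\psi(y_n)\ge k-\tfrac98\qquad\text{for } n_{k-1}\le n\le T_k .
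$$
Between the times $T_k-\tau_k$ and $T_k$, the value $\rho(x_n)$ changes by $3$, so $\rho(y_n)$ changes by at least $2$. Hence $d(y_n,y_{n+1})\ge2/\tau_k$ for some $n$ with $T_k-\tau_k\le n<T_k$. Let $E$ be an edge containing $y_n$. By (ii), $\diam\St(E)\le1/(8\tau_k)$. Therefore $y_{n+1}\in\sigma_i$ for some $i$ with $x_i\in E$, and $\diam\sigma_i>1/\tau_k$.

Now use $\psi(y_{n+1})>k-2$. If $\sigma_i$ were one of the parts of $c_j$, on which $\psi\le j+1$, we would have $k\le j+2$, contrary to \eqref{E:slow}. So $\sigma_i$ is a part of some $e_j$, and $j>k-2$. Since $\rho(y_{n+1})$ is within $1/2$ of $\rho(e_k)$, Lemma~\ref{L:lanes}(b) shows that $j$ and $k$ have the same parity. Thus $\psi(y_{n+1})=j\ge k$, and we can take $n_k=n+1$.

By the claim and \eqref{E:psi},
\begin{equation}\label{E:escape}
\psi(y_{T_m+N})\ge m-\frac{N+1}8\qquad\text{for every } N\ge0 .
\end{equation}

Choose $\eps\le1/2$ so that the closed $\eps$-ball about $x_0$ lies in $\Gamma$ and $\psi<2$ on it. Suppose that $f$ has the specification property, with the constant $N$ for this $\eps$. Since $f$ is onto, for every $m$ there is an orbit that $\eps$-traces $x_0,\dots,x_{T_m}$ and is within $\eps$ of $x_0$ at time $T_m+N$. For large $m$ this contradicts \eqref{E:escape}.
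\end{proof}

\section{Exact maps (proof of Theorem~D)}\label{S:exact}

The construction below is related to that of \cite{SST}, where special exact maps on dendrites that are not completely regular are used to study generic chaos.

\begin{proof}[Proof of Theorem~\ref{T:D}]
Let $X$ be a nondegenerate completely regular continuum. A convergence continuum has empty interior, so $X$ has none and is hereditarily locally connected \cite[Theorem~10.4]{Na}. Thus every nondegenerate subcontinuum contains an arc. This arc has nonempty interior, so it contains a free interval. For an exact map, the set $V=X$ therefore satisfies (R1) and (R2), and Proposition~\ref{P:along} applies with $K=X$.

Now let $X$ be a dendrite with a convex metric, and assume that it is not completely regular. Then it contains a nowhere dense arc $Y$. Call $y\in Y$ a \emph{root} if its fiber under the first point retraction $X\to Y$ is nondegenerate. These fibers form a null family of dendrites, and the roots are dense in $Y$. Shortening $Y$, we may assume that its end points are roots.

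Let $\Lambda(t)=1-|2t-1|$ be the tent map. It is exact, so there is a dense sequence $y_0=0,\ y_1=1,\ y_2,\dots$ in $[0,1]$ with $\Lambda(y_{k+1})=y_k$. Its terms are distinct, since $y_k$ first reaches $0$ after $k$ steps. Any two countable dense subsets of an arc that contain the end points are related by a homeomorphism of the arc. So we may identify $Y$ with $[0,1]$ in such a way that the roots are the points $y_k$. Let $X_k$ be the fiber over $y_k$.

Let $S$ be the dendrite obtained from $Y$ by attaching at each $y_k$ an arc $A_k$ of length $\max_{x\in X_k}d(x,y_k)$. Define a surjection $\pi:X\to S$ which is the identity on $Y$ and sends $x\in X_k$ to the point of $A_k$ at distance $d(x,y_k)$ from $y_k$.

Define $\gamma_0:S\to X$ as follows. On $Y$ it equals $\Lambda$. On $A_k$, $k\ge1$, it is a path onto $X_{k-1}$ that starts at $y_{k-1}$. On $A_0$ it is a path onto $X$ that starts at $y_0$. By Lemma~\ref{L:paths}, these paths can be chosen so that their distance from $Y$ is nowhere constant. Then Lemma~\ref{L:stretch} applies to $g_0=\pi\circ\gamma_0$ and the family $\{A_k\}$. Put $\gamma=\gamma_0\circ z$, $g=\pi\circ\gamma$ and $f=\gamma\circ\pi$. We have
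$$
g(Y)=Y,\qquad g(A_k)=A_{k-1}\ \ (k\ge1),\qquad g(A_0)=S .
$$
Every nonempty open subset of $S$ contains a subarc of some $A_k$, so $g$ is exact by Lemma~\ref{L:stretch}(b). Each of $f,g$ is a factor of the other. Hence $f$ is exact, and it remains to show that $g$ does not have the specification property.

Let $O\subseteq S$ be the preimage of $(0.6,0.7)$ under the first point retraction $S\to Y$. It is a neighborhood of the fixed point $2/3$ and misses $A_0$. Specification would give $N$ such that, for every $n$, some $u\in S$ satisfies
$$
u,g(u),\dots,g^n(u)\in O\qquad\text{and}\qquad g^{n+N}(u)\in A_0\setminus Y .
$$
As $Y$ is invariant, $u$ lies in some $A_k$, and the two conditions force $n<k\le n+N$. The points $y_k,y_{k-1},\dots,y_{k-n}$ all lie in $(0.6,0.7)$. In particular, so does $y_j$ for $N\le j\le n$. Since $n$ is arbitrary, this contradicts the density of $(y_j)$.
\end{proof}

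The dendrite $S$ has free intervals, and the exact map $g$ satisfies (R1) with $V=S$. So condition (R2) cannot be omitted from Definition~\ref{D:reg} if Theorem~\ref{T:A} is to remain true.

\end{document}
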